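\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Semisolidity and locally weak quasisymmetry]
{A short proof of the equivalence of semisolidity and locally weak quasisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasihyperbolic metric; semisolidity; locally weak quasisymmetry; quasiconvex metric space.}

\begin{abstract}
Huang, Rasila, Wang and Zhou proved that a homeomorphism between domains in quasiconvex metric spaces, the first of them complete, is semisolid in all subdomains exactly when it is locally weakly quasisymmetric, and that the control function can then be taken of power type. We give a short, self-contained proof of this theorem, with explicit constants. One direction needs a single curve in a once-punctured domain. The other follows from a doubling inequality for the length needed to leave the image of a ball.
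\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Gehring and Osgood \cite{GO} showed that a quasiconformal mapping between proper subdomains of $\mathbb{R}^n$ distorts the quasihyperbolic metric of Gehring and Palka \cite{GP} by at most a function of power type. V\"ais\"al\"a took distortion bounds of this kind, imposed in all subdomains, as the basis of his theory of quasiconformality in Banach spaces, and he related them to local quasisymmetry \cite[Theorems 7.9 and 12.3]{Vai}. In quasiconvex metric spaces, Huang and Liu \cite{HL} derived such a bound from weak quasisymmetry and asked about the converse. Huang, Rasila, Wang and Zhou \cite{HRWZ} settled the question by showing that the correct condition is a local form of weak quasisymmetry. The aim of this paper is to simplify the proof of their theorem. We first fix the terminology.

Distances are written $|x-y|$, and $\ell(\gamma)$ is the length of a curve $\gamma$. We denote by $\B(x,r)$, $\overline{\B}(x,r)$ and $\Sp(x,r)$ the sets of points whose distance from $x$ is less than $r$, at most $r$, and equal to $r$, respectively. A {\it domain} is a nonempty connected open set.

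\begin{defin}
Let $c\geq 1$. A metric space $X$ is {\it $c$-quasiconvex} if for all $x,y\in X$ some curve from $x$ to $y$ has length at most $c|x-y|$.
\end{defin}

For an open set $U\subsetneq X$ and $x\in U$, put $\delta_U(x)=\dist(x,\partial U)$, and let $\B^U(x,r)$ be the component of $\B(x,r)\cap U$ that contains $x$. The {\it quasihyperbolic metric} of a domain $D\subsetneq X$ is
$$k_D(x,y)=\inf_\gamma\int_\gamma\frac{ds}{\delta_D},$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $D$. The integral is the {\it quasihyperbolic length} of $\gamma$.

\begin{defin}
Let $f:G\to G'$ be a homeomorphism between domains $G\subsetneq X$ and $G'\subsetneq Y$.
\begin{enumerate}
\item[(a)] Given a homeomorphism $\varphi$ of $[0,\infty)$, we call $f$ {\it $\varphi$-semisolid} in a subdomain $D\subset G$ (possibly $D=G$) if
$$k_{f(D)}(f(x),f(y))\leq\varphi(k_D(x,y))\qquad (x,y\in D).$$
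\item[(b)] Given $H\geq1$ and $0<q<1$, we call $f$ {\it $q$-locally weakly $H$-quasisymmetric} if
\begin{equation}\label{eq-wqs}
|x-a|\leq|x-b|\quad\Longrightarrow\quad|f(x)-f(a)|\leq H|f(x)-f(b)|
\end{equation}
whenever $z\in G$ and $x,a,b\in\B^G(z,q\delta_G(z))$.
\end{enumerate}
\end{defin}

The following is the main theorem of \cite{HRWZ}, supplemented by the constants that our proof yields.

\begin{thm}\label{thm-1}
Let $X$ be complete and $c$-quasiconvex, let $Y$ be $c'$-quasiconvex, and let $f:G\to G'$ be a homeomorphism between domains $G\subsetneq X$ and $G'\subsetneq Y$. The following conditions are quantitatively equivalent:
\begin{enumerate}
\item for some homeomorphism $\varphi$ of $[0,\infty)$, $f$ is $\varphi$-semisolid in all subdomains of $G$;
\item for some $\mu>0$ and $0<\alpha<1$, condition $(1)$ holds with $\varphi(t)=\mu\max\{t^\alpha,t\}$;
\item for some $H\geq1$ and $0<q<1$, $f$ is $q$-locally weakly $H$-quasisymmetric.
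\end{enumerate}
More precisely, $(1)$ implies $(3)$ with
$$q=\frac1{5c},\qquad H=e^{\varphi(3c^2)},$$
and $(3)$ implies $(1)$ with $\varphi(t)=\mu\max\{t^\alpha,t\}$, where
\begin{equation}\label{eq-const}
\alpha=\log_2\Big(1+\frac1{c'H}\Big),\qquad
\mu=\frac{16c^2}{q}\,\big(2c'^2H\big)^{1/\alpha}.
\end{equation}
\end{thm}

The exponent in \eqref{eq-const} is less than $1$ unless $c'=H=1$. In that case it can be replaced by $1/2$, since lowering $\alpha$ does not decrease $\max\{t^\alpha,t\}$. Condition $(2)$ is a special case of $(1)$. Hence it suffices to prove the two implications with explicit constants.

In \cite{HRWZ}, the passage from $(1)$ to $(3)$ changes to the length metric, establishes a property called relativity, and applies it along chains of punctures with geometrically decreasing steps. The passage from $(3)$ to $(1)$ goes through a ring property and relativity, and gives a logarithmic modulus of continuity. To reach $(2)$, that paper then returns to local quasisymmetry and invokes the theorem of Tukia and V\"ais\"al\"a on power quasisymmetry \cite{TV} and an extension theorem from \cite{Vai}. Related equivalences involving the ring property appear in \cite{LYXY}. Recently Luo, Rasila, Yang and Zhou \cite[Theorem 1.4]{LRYZ} gave a longer list of equivalent conditions for complete $Y$. Their proof quotes \cite{HRWZ} both for the implication from $(3)$ to $(1)$ and for the return to local quasisymmetry.

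Our proof uses none of these intermediate properties and no outside results. It rests on two observations.

\begin{rem}
$(i)$ To compare $|f(x)-f(a)|$ with $|f(x)-f(b)|$, one may puncture $G$ at {\it either} $x$ or $b$. For one of the two choices, the remaining point is at bounded quasihyperbolic distance from $a$ (Lemma \ref{lem-curve}). So semisolidity has to be applied only once.

$(ii)$ Under $(3)$, the length needed to get from $f(x)$ out of $f(\B(x,r))$ grows by a fixed factor when a small radius $r$ is doubled (Lemma \ref{lem-double}). This gives the power in $(2)$ directly.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The use of punctured domains is taken from \cite{HRWZ}, and the estimates in Section \ref{sec-2} and the subdivision that ends Section \ref{sec-4} are standard; see \cite{GO,GP,HL,Vai}. Lemma \ref{lem-closed} is the mapping property with which \cite{HRWZ} opens the proof that $(3)$ implies $(1)$; we follow the same idea, with one chain of points in place of two. Following a curve in $Y$ across the images of concentric spheres is also a known device; see \cite{HRWZ} and \cite[Proposition 3.9]{LRYZ}. In those arguments each ring adds a fixed amount of length, whereas here it multiplies an extremal length of exit by a fixed factor. This is a metric counterpart of the classical dyadic estimate for quasisymmetric functions on the line \cite{BA,Kel}.
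\end{rem}

Section \ref{sec-2} contains two elementary lemmas. We show that $(1)$ implies $(3)$ in Section \ref{sec-3}, and that $(3)$ implies $(2)$ in Section \ref{sec-4}.

\section{Auxiliary results}\label{sec-2}

In this section $X$ is any $c$-quasiconvex space, so the results apply also to $Y$, with $c'$ in place of $c$.

\subsection{Open sets in quasiconvex spaces}

We shall often use the fact that a connected set which meets a set $A$ and its complement also meets $\partial A$. In particular, $0<\delta_U<\infty$ on every nonempty open set $U\subsetneq X$.

\begin{lem}\label{lem-open}
Let $U\subsetneq X$ be open and let $x\in U$.
\begin{enumerate}
\item[(a)] Every curve from $x$ of length less than $\delta_U(x)$ lies in $U$. Hence $\delta_U(x)\leq c|x-w|$ for all $w\notin U$.
\item[(b)] Every component $D$ of $U$ is open, and $\partial D\subset\partial U$.
\end{enumerate}
\end{lem}

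\begin{proof}
A curve as in (a) misses $\partial U$, so it stays in $U$. Quasiconvexity then gives the inequality in (a), and it also shows that $\B(x,\delta_U(x)/c)$ lies in the component of $U$ containing $x$. Thus all components are open. A point of $\partial D$ therefore belongs to none of them, so it lies in $\overline U\setminus U=\partial U$.
\end{proof}

\subsection{Quasihyperbolic estimates}

\begin{lem}\label{lem-qh}
Let $D\subsetneq X$ be a domain and let $x,y\in D$.
\begin{enumerate}
\item[(a)] $|x-y|\leq\big(e^{k_D(x,y)}-1\big)\delta_D(x)$.
\item[(b)] If $2c|x-y|\leq\delta_D(x)$, then $k_D(x,y)\leq 2c|x-y|/\delta_D(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma$ joins $x$ to $y$ in $D$ and is parametrized by arclength, then $\delta_D(\gamma(s))\leq\delta_D(x)+s$. So its quasihyperbolic length is at least $\log(1+|x-y|/\delta_D(x))$, which gives (a). For (b), join $x$ to $y$ by a curve of length at most $c|x-y|\leq\delta_D(x)/2$. This curve lies in $D$, and $\delta_D\geq\delta_D(x)/2$ on it.
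\end{proof}

By (b) and the connectedness of $D$, the distance $k_D$ is always finite.

\section{The proof of the implication from $(1)$ to $(3)$ in Theorem \ref{thm-1}}\label{sec-3}

We first construct a curve, and then use it in a punctured domain.

\subsection{Choosing the puncture}

\begin{lem}\label{lem-curve}
Let $x,a,b\in X$ satisfy $|x-a|\leq|x-b|=r$, where $r>0$. Then we can write $\{x,b\}=\{p,p^*\}$ so that some curve $\gamma$ from $p$ to $a$ satisfies
$$\ell(\gamma)\leq\frac{3cr}{2}\qquad\text{and}\qquad\dist(\gamma,p^*)\geq\frac r{2c}.$$
\end{lem}

\begin{proof}
Take a curve $\beta$ from $x$ to $a$ of length at most $cr$. Let $y$ be its last point whose distance from $\{x,b\}$ is at most $r/(2c)$. Choose $p\in\{x,b\}$ with $|p-y|\leq r/(2c)$, and let $p^*$ be the other point. Form $\gamma$ by going from $p$ to $y$ along a curve of length at most $r/2$, and then from $y$ to $a$ along $\beta$. The first part has distance at least $r/2$ from $p^*$, because $|p-p^*|=r$. The second has distance at least $r/(2c)$ from $p^*$, by the choice of $y$. Finally, $\ell(\gamma)\leq r/2+cr\leq 3cr/2$.
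\end{proof}

\subsection{From semisolidity to locally weak quasisymmetry}

Assume $(1)$. Let $z\in G$, $\delta=\delta_G(z)$ and $q=1/(5c)$. Consider $x,a,b\in\B^G(z,q\delta)$ with $|x-a|\leq|x-b|=r$. We may assume $r>0$, and we have $r<2q\delta$. Take $p$, $p^*$ and $\gamma$ from Lemma \ref{lem-curve}. Every point of $\gamma$ has distance less than $q\delta+3cq\delta\leq4\delta/5$ from $z$, so
$$\dist(\gamma,\partial G)\geq\frac{\delta}{5}\geq q\delta>\frac r{2c}.$$

Let $D$ be the component of $G\setminus\{p^*\}$ containing $p$. By Lemma \ref{lem-open}(b), $D$ is a subdomain of $G$ and $\partial D\subset\partial G\cup\{p^*\}$. Thus $\dist(\gamma,\partial D)\geq r/(2c)$. It follows that $\gamma\subset D$ and
$$k_D(p,a)\leq\frac{3cr}{2}\cdot\frac{2c}{r}=3c^2.$$

The connected set $G$ meets both $D$ and its complement, so it contains a point of $\partial D$. This point can only be $p^*$. Hence $f(p^*)\in\partial f(D)$, and
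$$\delta_{f(D)}(f(p))\leq|f(p)-f(p^*)|=|f(x)-f(b)|.$$
Semisolidity in $D$ and Lemma \ref{lem-qh}(a) now give
$$|f(p)-f(a)|\leq\big(e^{\varphi(3c^2)}-1\big)|f(x)-f(b)|.$$
Since $p\in\{x,b\}$, we also have $|f(x)-f(p)|\leq|f(x)-f(b)|$. Adding these two inequalities proves \eqref{eq-wqs} with $H=e^{\varphi(3c^2)}$. \qed

\section{The proof of the implication from $(3)$ to $(2)$ in Theorem \ref{thm-1}}\label{sec-4}

Assume $(3)$, and let $\alpha$ and $\mu$ be given by \eqref{eq-const}. Fix a subdomain $D\subset G$ and a point $x\in D$, and put
$$D'=f(D),\qquad W=\B^G(x,q\delta_G(x)),\qquad R=\frac{q\,\delta_D(x)}{2c^2}.$$
Since $\partial G$ misses $D$, Lemma \ref{lem-open}(a) gives $\delta_D(x)\leq c\delta_G(x)$. Thus $cR<\min\{\delta_D(x),q\delta_G(x)\}$, and every curve of length at most $cR$ with an endpoint at $x$ lies in $D\cap W$. In particular $\overline{\B}(x,R)\subset D\cap W$. All points to which we apply \eqref{eq-wqs} below will belong to $W$.

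\subsection{Images of small balls}

The next lemma is the only place where the completeness of $X$ is used.

\begin{lem}\label{lem-closed}
For $0<r\leq R$, the set $f(\overline{\B}(x,r))$ is closed in $Y$. Consequently, every curve in $Y$ from $f(x)$ to a point outside $f(\B(x,r))$ meets $f(\Sp(x,r))$.
\end{lem}

\begin{proof}
Suppose that $u_n\in\overline{\B}(x,r)$ and $f(u_n)\to y'\in Y$. If $(u_n)$ is a Cauchy sequence, it has a limit $u\in\overline{\B}(x,r)$, and $y'=f(u)$.

Otherwise there is $\varepsilon>0$ such that $|u_m-u_n|\geq\varepsilon$ for some pairs of arbitrarily large indices $m,n$. For such a pair, take a curve from $u_n$ to $x$ of length at most $cR$, and put $w_{-1}=u_m$ and $w_0=u_n$. As long as $|w_i-x|>\varepsilon$, $i\geq0$, let $w_{i+1}$ be the next point of the curve at distance $\varepsilon$ from $w_i$. Once $|w_i-x|\leq\varepsilon$, put $w_{i+1}=x$ and stop. This takes at most $N=\lfloor cR/\varepsilon\rfloor+1$ steps. At each step $|w_i-w_{i+1}|\leq\varepsilon\leq|w_i-w_{i-1}|$, so \eqref{eq-wqs} gives $|f(w_i)-f(w_{i+1})|\leq H^{i+1}|f(u_n)-f(u_m)|$. Hence
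$$|f(u_n)-f(x)|\leq NH^N|f(u_n)-f(u_m)|.$$
Letting $m,n\to\infty$ along such pairs, we get $y'=f(x)$. In both cases $y'\in f(\overline{\B}(x,r))$, so this set is closed.

Since $f(\B(x,r))$ is open in $Y$, its boundary lies in $f(\overline{\B}(x,r))\setminus f(\B(x,r))=f(\Sp(x,r))$. This gives the second assertion.
\end{proof}

\subsection{A doubling inequality}

For $0<r\leq R$, let $\Gamma(r)$ be the family of curves in $Y$ from $f(x)$ to a point outside $f(\B(x,r))$, and put
$$\lambda(r)=\inf\{\ell(\gamma):\ \gamma\in\Gamma(r)\}.$$
By the quasiconvexity of $Y$,
\begin{equation}\label{eq-lambda}
\lambda(r)\leq c'|f(x)-y'|\qquad\text{for all } y'\in Y\setminus f(\B(x,r)).
\end{equation}

\begin{lem}\label{lem-double}
If $0<r\leq R/2$, then $\lambda(2r)\geq2^\alpha\lambda(r)$.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma(2r)$. By Lemma \ref{lem-closed}, $\gamma$ passes through a point $f(v)$ with $|v-x|=2r$. The same lemma, applied to the part of $\gamma$ up to $f(v)$, gives an earlier point $f(u)$ with $|u-x|=r$. As $|u-x|\leq|u-v|$, we obtain from \eqref{eq-lambda} and \eqref{eq-wqs} that
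$$\lambda(r)\leq c'|f(u)-f(x)|\leq c'H|f(u)-f(v)|.$$
The part of $\gamma$ up to $f(u)$ belongs to $\Gamma(r)$. Therefore
$$\ell(\gamma)\geq\lambda(r)+|f(u)-f(v)|\geq\Big(1+\frac1{c'H}\Big)\lambda(r)=2^\alpha\lambda(r).\qedhere$$
\end{proof}

\begin{lem}\label{lem-holder}
If $|x-y|\leq R$, then
$$\frac{|f(x)-f(y)|}{\delta_{D'}(f(x))}\leq c'H\Big(\frac{2|x-y|}{R}\Big)^\alpha.$$
\end{lem}

\begin{proof}
We may assume $r=|x-y|>0$. Each $\gamma\in\Gamma(r)$ contains a point $f(u)$ with $|x-u|=r$, so $|f(x)-f(y)|\leq H|f(x)-f(u)|\leq H\ell(\gamma)$. Thus $|f(x)-f(y)|\leq H\lambda(r)$.

Choose the integer $n\geq0$ with $R/2<2^nr\leq R$. Since $\partial D'$ misses $f(\B(x,2^nr))\subset D'$, inequality \eqref{eq-lambda} gives $\lambda(2^nr)\leq c'\delta_{D'}(f(x))$. By Lemma \ref{lem-double},
$$\lambda(r)\leq2^{-n\alpha}\lambda(2^nr)\leq\Big(\frac{2r}R\Big)^\alpha c'\delta_{D'}(f(x)).\qedhere$$
\end{proof}

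\subsection{From locally weak quasisymmetry to semisolidity}

Put
$$\tau=\frac2\mu=\frac q{8c^2}\,\big(2c'^2H\big)^{-1/\alpha}\leq\frac q{8c^2}<1.$$
Let $y\in D$ and $t=k_D(x,y)$.

Suppose first that $t\leq\tau$. Since $e^t-1\leq2t$, Lemma \ref{lem-qh}(a) yields
$$|x-y|\leq2t\,\delta_D(x)=\frac{4c^2t}{q}\,R\leq R.$$
So Lemma \ref{lem-holder} applies and gives
$$\frac{2c'|f(x)-f(y)|}{\delta_{D'}(f(x))}\leq2c'^2H\Big(\frac{8c^2t}q\Big)^\alpha=\Big(\frac t\tau\Big)^\alpha\leq1.$$
By Lemma \ref{lem-qh}(b) in $Y$,
\begin{equation}\label{eq-small}
k_{D'}(f(x),f(y))\leq(t/\tau)^\alpha\leq\mu t^\alpha.
\end{equation}
As $x\in D$ was arbitrary, any two points at $k_D$-distance at most $\tau$ have images at $k_{D'}$-distance at most $1$.

Suppose next that $t>\tau$, and let $n=\lfloor t/\tau\rfloor+1$. Some curve from $x$ to $y$ in $D$ has quasihyperbolic length less than $n\tau$. Cut it into $n$ pieces of equal quasihyperbolic length, and apply the preceding statement to the endpoints of each piece. This gives
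\begin{equation}\label{eq-large}
k_{D'}(f(x),f(y))\leq n\leq2t/\tau=\mu t.
\end{equation}

By \eqref{eq-small} and \eqref{eq-large}, $f$ is $\varphi$-semisolid in $D$ with $\varphi(t)=\mu\max\{t^\alpha,t\}$. The constants do not depend on $D$, so Theorem \ref{thm-1} is proved. \qed

\end{document}
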